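# A short proof of the BLM-type realization of the quantum queer supergroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Gu, Li and Wan proved that $U_v(\mathfrak q_n)$ has a basis of Beilinson–Lusztig–MacPherson type on which the generators act by explicit formulas. We prove their theorem starting from the definition of the algebra, its coproduct and its natural module. The formulas are the Leibniz rule on a tensor product of completed quantum symmetric algebras. This module is cyclic by a cancellation argument, and free by specialization at $v=1$. The proof uses no Hecke–Clifford algebra, no order on matrices and no PBW theorem.

## 1. Statement and background

Let $n\ge2$. We work over $\mathbb Q(v)$ and put
$$z=v-v^{-1},\quad [m]=\frac{v^m-v^{-m}}{z},\quad [m]_{v^2}=\frac{v^{2m}-v^{-2m}}{v^2-v^{-2}},\quad {m\brack 2}=\frac{[m][m-1]}{[2]},\quad \theta=\frac z{[2]}.$$
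The superalgebra $U=U_v(\mathfrak q_n)$, recalled in §2, is generated by even elements $K_i^{\pm1},E_h,F_h$ ($1\le i\le n$, $1\le h<n$) and one odd element $C=\bar K_n$.

Let $\mathcal A$ be the set of pairs $A=(a|b)$ of $n\times n$ matrices with $a_{ik}\in\mathbb N$, $a_{kk}=0$ and $b_{ik}\in\{0,1\}$. Write $\varepsilon_{ik}$ for a matrix unit and $\varepsilon_k$ for a unit vector. In a symbol $(a'|b')(\mathbf j)$ the diagonal of $a'$ is to be erased, and the symbol is zero if the resulting pair is not in $\mathcal A$.

Let $t_k$ be the shift $A(\mathbf j)\mapsto A(\mathbf j+\varepsilon_k)$. For given $A\in\mathcal A$ and $\mathbf j\in\mathbb Z^n$, define the following Laurent polynomials in the shifts, and put $\omega_{ik}=v^{b_{ik}}\kappa_{ik}$.

| | $i\ne k$ | $i=k$ |
|---|---|---|
| $\rho_{ik}$ | $1$ | $v^{j_k}$ |
| $\kappa_{ik}$ | $v^{a_{ik}}$ | $t_k$ |
| $\alpha_{ik}$ | $[a_{ik}+1]$ | $v^{-j_k}(t_k-t_k^{-1})/z$ |
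| $\gamma_{ik}$ | $[a_{ik}+1]_{v^2}$ | $v^{-j_k}(t_k^2-t_k^{-2})/(v^2-v^{-2})$ |
| $\beta_{ik}$ | $z{a_{ik}+2\brack 2}$ | $\dfrac{v^{-2j_k}}{z}\Big(\dfrac{v^{-1}t_k^2+vt_k^{-2}}{[2]}-1\Big)$ |

**Theorem** ([DGLW, Main Theorem 1.4]). *The algebra $U$ has a unique basis $\{A(\mathbf j):A\in\mathcal A,\ \mathbf j\in\mathbb Z^n\}$ with $(0|0)(\mathbf 0)=1$ such that, for $A=(a|b)$,*

$$K_i^{\pm1}A(\mathbf j)=\prod_k\omega_{ik}^{\pm1}\,A(\mathbf j),\tag{1}$$

$$\begin{aligned}E_hA(\mathbf j)=\sum_k\prod_{l>k}\frac{\omega_{hl}}{\omega_{h+1,l}}\Big\{&v^{b_{h+1,k}}\rho_{h+1,k}\,\alpha_{hk}\,(a+\varepsilon_{hk}-\varepsilon_{h+1,k}\,|\,b)\\&+\kappa_{h+1,k}^{-1}\,(a\,|\,b+\varepsilon_{hk}-\varepsilon_{h+1,k})\\&-\kappa_{h+1,k}^{-1}\,\beta_{hk}\,(a+2\varepsilon_{hk}\,|\,b-\varepsilon_{hk}-\varepsilon_{h+1,k})\Big\}(\mathbf j),\end{aligned}\tag{2}$$

$$\begin{aligned}F_hA(\mathbf j)=\sum_k\prod_{l<k}\frac{\omega_{h+1,l}}{\omega_{hl}}\Big\{&v^{-b_{hk}}\rho_{hk}\,\alpha_{h+1,k}\,(a-\varepsilon_{hk}+\varepsilon_{h+1,k}\,|\,b)\\&+\kappa_{hk}\,(a\,|\,b-\varepsilon_{hk}+\varepsilon_{h+1,k})\\&-\kappa_{hk}\,\beta_{h+1,k}\,(a+2\varepsilon_{h+1,k}\,|\,b-\varepsilon_{hk}-\varepsilon_{h+1,k})\Big\}(\mathbf j),\end{aligned}\tag{3}$$

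$$CA(\mathbf j)=\sum_k(-1)^{\sum_{l>k}\sum_ib_{il}}\,\frac{\prod_{l>k}\omega_{nl}}{\prod_{l<k}\omega_{nl}}\Big\{\rho_{nk}(a-\varepsilon_{nk}\,|\,b+\varepsilon_{nk})+\gamma_{nk}(a+\varepsilon_{nk}\,|\,b-\varepsilon_{nk})\Big\}(\mathbf j).\tag{4}$$

### Agreement with the formulas of [DGLW]

In [DGLW] the matrices $a$, $b$, $a+b$ are called $A^{\bar0}$, $A^{\bar1}$, $A$, and the sums are split into cases. In that notation, our products of $\omega$'s are as follows.

| | $k<h$ | $k=h$ | $k=h+1$ | $k>h+1$ |
|---|---|---|---|---|
| in (2): $v^{f_h(A,k)}$ times | $t_ht_{h+1}^{-1}$ | $t_{h+1}^{-1}$ | $1$ | $1$ |
| in (3): $v^{g_h(A,k)}$ times | $1$ | $1$ | $t_h^{-1}$ | $t_h^{-1}t_{h+1}$ |

In (4) the product is $v^{d_n(A,k)}$, times $t_n$ if $k<n$, and the sign equals $(-1)^{\tilde a^{\bar1}_{n,k}+\wp(A^\star)}$. A term containing $\beta_{ik}$ or $\gamma_{ik}$ vanishes unless $b_{ik}=1$, and then $a_{ik}+1$ is the entry of $a+b$. Substituting the two tables gives their rules (1)–(4) term by term. (In their rule (1), $a_{h,u}$ is a misprint for $a_{i,u}$.) Their basis also has $(0|0)(\mathbf 0)=1$, so by uniqueness it is the basis constructed here.

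### Earlier proofs

The prototype is the theorem of [BLM] for quantum $\mathfrak{gl}_n$. I know of two earlier routes for $\mathfrak q_n$.

- Du, Gu, Li and Wan [DGLW] start from a basis of the queer $q$-Schur superalgebra [DW2] and a separate paper of Hecke–Clifford computations [DGLW0]. They verify the defining relations of $U$ in the Schur superalgebras, prove a triangular relation for a monomial basis, and apply the PBW theorem.
- Du, Lin and Zhou [DLZ], following [DZ], had proved a variant with $\bar K_1$ in place of $\bar K_n$. They verify the defining relations on $v$-differential operators, which they call the most technical part of their paper. They then use the PBW theorem, commutation formulas for root vectors, and two triangular relations.

### What is new

The contribution is the proof, which removes the long steps common to both routes.

1. No defining relation of $U$ has to be verified on the module. We check only that a space of quadratic tensors is stable (§3).
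2. The monomial basis, the order on matrices and the triangular relations are replaced by one cancellation lemma (§5).
3. Injectivity is read off at $v=1$ (§6). The PBW theorem is a consequence instead of an input.

The formal series come from [BLM], and the idea of placing them in a tensor power of a polynomial module comes from [DZ, DLZ]. Quantum symmetric powers of type Q appear, with other conventions, in [BDK]. The cancellation lemma is a form of the standard tensor identity for Hopf algebras, and specialization at $v=1$ is also a standard tool. The only quoted results are (O1)–(O3) below.

## 2. The algebra and its tensor products

Write $[X,Y]_c=XY-(-1)^{|X||Y|}c\,YX$, $[X,Y]=[X,Y]_1$ and $\tilde K_h=K_hK_{h+1}^{-1}$. As in [DGLW], $U$ has even generators $K_i^{\pm1},E_h,F_h$, odd generators $\bar K_i,\bar E_h,\bar F_h$, and the following relations.

**(Q1)** The $K_i$ are invertible and commute with all $K_j,\bar K_j$. Also $[\bar K_i,\bar K_j]=2\delta_{ij}(K_i^2-K_i^{-2})/(v^2-v^{-2})$.

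**(Q2)** Conjugation by $K_i$ multiplies $E_h,\bar E_h$ by $v^{\delta_{ih}-\delta_{i,h+1}}$, and $F_h,\bar F_h$ by its inverse.

**(Q3)** $\bar K_i$ supercommutes with $E_h,\bar E_h,F_h,\bar F_h$ for $i\ne h,h+1$, and
$$\begin{aligned}
[\bar K_h,E_h]_v&=\bar E_hK_h^{-1},& [E_h,\bar K_{h+1}]_v&=K_{h+1}^{-1}\bar E_h,\\
[\bar K_h,F_h]_v&=-\bar F_hK_h,& [F_h,\bar K_{h+1}]_v&=-K_{h+1}\bar F_h,\\
[\bar K_h,\bar E_h]_v&=E_hK_h^{-1},& [\bar E_h,\bar K_{h+1}]_v&=K_{h+1}^{-1}E_h,\\
[\bar K_h,\bar F_h]_v&=F_hK_h,& [\bar F_h,\bar K_{h+1}]_v&=K_{h+1}F_h.
\end{aligned}$$

**(Q4)** $E_h,\bar E_h$ supercommute with $F_l,\bar F_l$ for $l\ne h$, and
$$\begin{aligned}
[E_h,F_h]&=(\tilde K_h-\tilde K_h^{-1})/z,& [\bar E_h,\bar F_h]&=(K_hK_{h+1}-K_h^{-1}K_{h+1}^{-1})/z+z\bar K_h\bar K_{h+1},\\
[E_h,\bar F_h]&=K_{h+1}^{-1}\bar K_h-\bar K_{h+1}K_h^{-1},& [\bar E_h,F_h]&=K_{h+1}\bar K_h-\bar K_{h+1}K_h.
\end{aligned}$$

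**(Q5)** Let $G=E$ (upper signs) or $G=F$ (lower signs). Then $G_h,\bar G_h$ supercommute with $G_l,\bar G_l$ for $|h-l|>1$, and
$$\bar G_h^2=\mp\theta G_h^2,\quad [G_h,\bar G_h]=0,\quad [G_h,G_{h+1}]_v=\pm[\bar G_h,\bar G_{h+1}]_v,\quad [G_h,\bar G_{h+1}]_v=[\bar G_h,G_{h+1}]_v.$$

**(Q6)** $G_h^2Y-[2]G_hYG_h+YG_h^2=0$ for $G\in\{E,F\}$ and $Y\in\{G_{h\pm1},\bar G_{h\pm1}\}$.

By (Q3), (Q4) and descending induction on $h$, the elements $K_i^{\pm1},E_h,F_h,C$ generate $U$.

We use Olshanski's original description of $U$ [Ol]. For its agreement with the presentation above, see [GJKK, Theorem 2.1] and [DW1, Proposition 5.2].

**(O1)** $U$ has generators $L_{\mu\nu}$, for $\mu\le\nu$ in $\{\pm1,\dots,\pm n\}$, which are odd exactly when $\mu\nu<0$. For each pair of generators, equal or not, there is a homogeneous quadratic relation over $\mathbb Z[v^{\pm1}]$ which at $v=1$ says that the pair supercommutes. Moreover
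$$L_{\pm i,\pm i}=K_i^{\pm1},\quad L_{-i,i}=-z\bar K_i,\quad L_{-h-1,-h}=-zK_{h+1}^{-1}E_h,\quad L_{h,h+1}=zF_hK_{h+1}.$$

**(O2)** $U$ has the coproduct $\Delta_0L_{\mu\nu}=\sum_{\mu\le\eta\le\nu}L_{\mu\eta}\otimes L_{\eta\nu}$ and the counit $L_{\mu\nu}\mapsto\delta_{\mu\nu}$.

**(O3)** The natural module $V$ has even basis vectors $x_1,\dots,x_n$ and odd basis vectors $y_1,\dots,y_n$. Let $e_{ij}$ send $(x_j,y_j)$ to $(x_i,y_i)$, let $\bar e_{ij}$ send it to $(y_i,x_i)$, and let both kill the other basis vectors. Then $K_i,E_h,F_h,\bar K_i$ act as $1+(v-1)e_{ii}$, $e_{h,h+1}$, $e_{h+1,h}$, $\bar e_{ii}$. For $\mu<\nu$, the element $L_{\mu\nu}$ acts as $\pm ze_{|\nu|,|\mu|}$ or $\pm z\bar e_{|\nu|,|\mu|}$, according to its parity.

**The mirrored coproduct.** Put $i'=n+1-i$. Let $\tau$ reverse products, without signs, and replace the subscript $i$ of $K,\bar K$ by $i'$ and the subscript $h$ of $E,\bar E,F,\bar F$ by $n-h$. Since $\tau[X,Y]_c=[\tau Y,\tau X]_c$, it permutes the relations within each family up to sign. For example, it exchanges the two columns of (Q3). So $\tau$ is an anti-involution of $U$.

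Put $\Delta=(\tau\otimes\tau)\Delta_0\tau$. Reversing products mirrors the sign rule, so $\Delta$ is a homomorphism for the product
$$(u_1\otimes u_2)(u_3\otimes u_4)=(-1)^{|u_1||u_4|}u_1u_3\otimes u_2u_4 .$$
It therefore makes the tensor product of two supermodules a supermodule, where $u_1\otimes u_2$ sends $p\otimes q$ to $(-1)^{|u_1||q|}u_1p\otimes u_2q$. All tensor products below are formed in this way.

Let $\sigma$ be the parity operator. By (O1) and (O2), the generators act by the following ordinary tensor products of operators:
$$\begin{aligned}K_i&\mapsto K_i\otimes K_i,& E_h&\mapsto E_h\otimes\tilde K_h+1\otimes E_h,\\ C&\mapsto C\otimes\sigma K_n+K_n^{-1}\otimes C,\quad& F_h&\mapsto F_h\otimes1+\tilde K_h^{-1}\otimes F_h.\end{aligned}\tag{5}$$
This tensor product is associative, and the trivial module is its unit.

**Root vectors.** On $V$, the map $\tau$ amounts to transposing matrices and replacing each $i$ by $i'$, as one sees on the generators. So for $\mu<\nu$ the element $\tau(L_{\mu\nu})/z$ acts as $\pm e_{ij}$ or $\pm\bar e_{ij}$, where $(i,j)=(|\mu|',|\nu|')$. After adjusting signs, we obtain exactly one element $X_{ij}$ acting as $e_{ij}$ for each $i\ne j$, and one element $Y_{ij}$ acting as $\bar e_{ij}$ for each $i,j$. Call these the *root vectors of type* $(i,j)$.

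By (O2), a root vector $Z$ of type $(i,j)$ satisfies
$$\Delta Z=Z\otimes K_j^{\pm1}+K_i^{\pm1}\otimes Z+z\sum\pm Z'\otimes Z'',\tag{6}$$
where in each summand $Z',Z''$ are root vectors of types $(i,l),(l,j)$ for some $l$. The signs are independent and will not matter. For $Y_{kk}=\bar K_k$, (O2) gives more precisely
$$\Delta\bar K_k=\bar K_k\otimes K_k+K_k^{-1}\otimes\bar K_k+(\text{summands as in (6) with }l>k).\tag{7}$$

## 3. The quantum symmetric algebra

Let $S=\bigoplus_rS^r$ be the quotient of the tensor algebra of $V$ by the following relations, where $i<j$ in the last two lines:
$$\begin{aligned}
y_ix_i&=x_iy_i,& y_i^2&=-\theta x_i^2,\\
x_jx_i&=vx_ix_j,& y_jx_i&=vx_iy_j,\\
x_jy_i&=v^{-1}y_ix_j+zx_iy_j,\quad& y_jy_i&=-v^{-1}y_iy_j-zx_ix_j.
\end{aligned}\tag{8}$$

**Lemma 1.** *The relations (8) span a submodule of $V\otimes V$. Hence each $S^r$ is a $U$-module and the multiplication of $S$ is $U$-linear.*

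*Proof.* On the span of the two-letter words in $x,y$, define
$$T(xx)=v\,xx,\quad T(yx)=v\,xy,\quad T(xy)=v^{-1}yx+z\,xy,\quad T(yy)=-v^{-1}yy-z\,xx.$$
The image $D$ of $v-T$ is spanned by $yx-xy$ and $yy+\theta xx$, and $T=-v^{-1}$ on $D$. Write $w_{ij}$ for $w$ with subscripts $i,j$ on its first and second letters. The relations are spanned by the $w_{ii}$ with $w\in D$ and the $r_{ij}(w)=w_{ji}-(Tw)_{ij}$ with $i<j$. The $K_i$ rescale them.

If at most one of the two subscripts lies in $\{h,h+1\}$, then $E_h$ and $F_h$ either kill the relation or move that subscript, which gives another relation. For the other cases, write $1,2$ for $h,h+1$. By (5),
$$E_hr_{12}(w)=((v-T)w)_{11},\qquad F_hr_{12}(w)=((v-T)w)_{22},$$
and for $w\in D$,
$$E_hw_{22}=F_hw_{11}=w_{21}+v^{-1}w_{12}=r_{12}(w),\qquad E_hw_{11}=F_hw_{22}=0.$$
Finally, $C$ kills the relations that do not involve $n$, and
$$Cr_{in}(xx)=r_{in}(yx),\quad Cr_{in}(xy)=-r_{in}(yy),\quad C(yx-xy)_{nn}=[2](yy+\theta xx)_{nn}.$$
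By (Q1), $C^2$ rescales each relation, so $C$ also maps these three right-hand sides to relations. ∎

Put $x^{(m)}=x^m/[m]!$. For $a\in\mathbb N^n$ and $b\in\{0,1\}^n$ put
$$\langle a|b\rangle=x_1^{(a_1)}y_1^{b_1}\cdots x_n^{(a_n)}y_n^{b_n}.$$
Symbols with exponents out of range are zero.

**Lemma 2.** *The $\langle a|b\rangle$ form a basis of $S$.*

*Proof.* They span, because (8) sorts the subscripts of any word and then removes squares of the $y_i$.

For independence, take the Clifford algebra on anticommuting $d_1,\dots,d_n$ with $d_n^2=-\theta$ and $d_i^2=0$ for $i<n$. The elements $c_i=d_i+\dots+d_n$ satisfy $c_ic_j+c_jc_i=-2\theta$ for all $i,j$, and the products $c_1^{b_1}\cdots c_n^{b_n}$ form a basis. Rescaling $d_1,\dots,d_{j-1}$ by $v^{-2}$ is an automorphism, and these automorphisms commute. So we can form the skew polynomial ring in $s_1,\dots,s_n$ with
$$s_js_i=vs_is_j,\quad s_jd_i=v^{-2}d_is_j\quad(i<j),\qquad s_jd_i=d_is_j\quad(i\ge j).$$
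Send $x_i\mapsto s_i$ and $y_i\mapsto c_is_i$. Since $c_j$ commutes with $s_i$ for $i\le j$, the first two lines of (8) hold. For $i<j$ we have
$$s_jc_is_i=(v^{-1}c_i+zc_j)s_is_j,\qquad c_j(v^{-1}c_i+zc_j)=-v^{-1}c_ic_j-z,$$
which give the third line. The image of $\langle a|b\rangle$ is a nonzero multiple of $\prod_ic_i^{b_i}\prod_is_i^{a_i+b_i}$, and these elements are independent. ∎

**Lemma 3.** *Put $\delta=\varepsilon_h-\varepsilon_{h+1}$ and $\delta^+=\varepsilon_h+\varepsilon_{h+1}$. Then $K_i\langle a|b\rangle=v^{a_i+b_i}\langle a|b\rangle$ and*
$$\begin{aligned}
E_h\langle a|b\rangle&=v^{b_{h+1}}[a_h+1]\langle a+\delta|b\rangle+v^{-a_{h+1}}\Big(\langle a|b+\delta\rangle-z{a_h+2\brack2}\langle a+2\varepsilon_h|b-\delta^+\rangle\Big),\\
F_h\langle a|b\rangle&=v^{-b_h}[a_{h+1}+1]\langle a-\delta|b\rangle+v^{a_h}\Big(\langle a|b-\delta\rangle-z{a_{h+1}+2\brack2}\langle a+2\varepsilon_{h+1}|b-\delta^+\rangle\Big),\\
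C\langle a|b\rangle&=\langle a-\varepsilon_n|b+\varepsilon_n\rangle+[a_n+1]_{v^2}\langle a+\varepsilon_n|b-\varepsilon_n\rangle.
\end{aligned}$$

*Proof.* By Lemma 1, the formulas (5) are Leibniz rules in $S$. Letters with subscripts other than $h,h+1$ are killed by $E_h,F_h$ and fixed by $\tilde K_h$, so they can be ignored. Write $1,2$ for $h,h+1$. From (5) and the second line of (8),
$$\begin{aligned}
E_hx_2^{(m)}&=x_1x_2^{(m-1)},& E_h(y_2x_2^{(m)})&=v\,x_1y_2x_2^{(m-1)}+v^{-m}y_1x_2^{(m)},\\
F_hx_1^{(m)}&=x_1^{(m-1)}x_2,\quad& F_h(y_1x_1^{(m)})&=v^{-1}y_1x_1^{(m-1)}x_2+v^mx_1^{(m)}y_2.
\end{aligned}\tag{9}$$
Now $E_h$ commutes with left multiplication by $x_1,y_1$, and $F_h$ commutes with right multiplication by $x_2,y_2$. The first two formulas follow on using
$$x_ix_i^{(m)}=[m+1]x_i^{(m+1)},\qquad y_i^2x_i^{(m)}=-z{m+2\brack2}x_i^{(m+2)}.$$
Similarly $C$ commutes with left multiplication by $x_i,y_i$ for $i<n$, and (5) gives $Cx_n^{(m)}=x_n^{(m-1)}y_n$. Hence $C(x_n^{(m)}y_n)=C^2x_n^{(m+1)}=[m+1]_{v^2}x_n^{(m+1)}$ by (Q1). ∎

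## 4. A module satisfying (1)–(4)

The completion $\hat S=\prod_rS^r$ is again a $U$-module with $U$-linear multiplication. Let $M_k\subset\hat S$ be the span of the series
$$\langle a|b\rangle_k(j)=\sum_{m\ge0}v^{jm}\langle a+m\varepsilon_k|b\rangle\qquad(a_k=0,\ j\in\mathbb Z).$$
These series are independent, by Lemma 2 and the independence of the sequences $(v^{jm})_{m\ge0}$. So $M=M_1\otimes\dots\otimes M_n$ has the basis
$$A(\mathbf j)=\bigotimes_{k=1}^n\langle a_{\bullet k}|b_{\bullet k}\rangle_k(j_k)\qquad(A\in\mathcal A,\ \mathbf j\in\mathbb Z^n),$$
where $a_{\bullet k},b_{\bullet k}$ are the $k$-th columns. Put
$$\xi_k(j)=\sum_{m\ge0}v^{jm}x_k^{(m)},\qquad \mathbf 1=(0|0)(\mathbf 0)=\xi_1(0)\otimes\dots\otimes\xi_n(0).$$

**Proposition 4.** *Each $M_k$ is a submodule of $\hat S$, and (1)–(4) hold in $M$.*

*Proof.* Let $d\in\mathbb Z$, and let $\phi$ be a Laurent polynomial with $\phi(v^m)=0$ for $0\le m<d$. Reindexing gives
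$$\sum_{m\ge0}v^{jm}\phi(v^{m+d})\,x_k^{(m+d)}=v^{-dj}\phi(t_k)\,\xi_k(j),\qquad\text{where }t_k\xi_k(j)=\xi_k(j+1).$$
Apply Lemma 3 termwise to $\langle a|b\rangle_k(j)$. In each term the exponent $m$ of $x_k$ changes by some $d$. Up to a factor independent of $m$, the coefficient is:

- $1$, if $d=-1$;
- $1$ or $v^{\pm m}$, if $d=0$;
- $[m+1]$ or $[m+1]_{v^2}$, if $d=1$;
- $z{m+2\brack2}$, if $d=2$.

The identity turns these into $\rho_{kk}$, into $1$ or $\kappa_{kk}^{\pm1}$, into $\alpha_{kk}$ or $\gamma_{kk}$, and into $\beta_{kk}$, respectively. Thus on $M_k$ the element $K_i$ acts by $\omega_{ik}$, and $E_h,F_h,C$ act by the $k$-th braces in (2)–(4). In particular $M_k$ is a submodule. Iterating (5) supplies the sums over $k$, the products of $\omega$'s and the sign. ∎

It remains to show that the map $U\to M$, $u\mapsto u\mathbf 1$, is bijective.

## 5. Surjectivity

Let $\Gamma$ be the group generated by $\sigma$ and the $K_i$. For a subset $\mathcal G$ of the generators $E_h,F_h,C$, call a subspace of a module *$\mathcal G$-stable* if it is preserved by $\mathcal G$ and $\Gamma$.

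**Lemma 5 (cancellation).** *If $N_0\subset N$ and $P\subset N\otimes N'$ are $\mathcal G$-stable, then so is $W=\{w\in N':N_0\otimes w\subset P\}$. The same holds with the factors interchanged, and with the product of $\hat S$ in place of $\otimes$.*

*Proof.* For $g\in\Gamma$ we have $N_0\otimes gw=g(N_0\otimes w)$, so $\Gamma$ preserves $W$. By (5), each $X\in\mathcal G$ acts as $X\otimes g'+g\otimes X$ with $g,g'\in\Gamma$. For $p\in N_0$ and $w\in W$,
$$gp\otimes Xw=X(p\otimes w)-Xp\otimes g'w\in P.$$
Since $gN_0=N_0$, we get $Xw\in W$. The other order is symmetric. For products, replace $P$ by its preimage under multiplication. ∎

Say that a word, or an element of $\hat S$, *avoids* $j$ if it is written without $x_j,y_j$. A tensor product of such elements avoids $j$ if every factor does. Let $S_{<k}$ and $S_{>k}$ be the subalgebras generated by the letters with subscripts $<k$ and $>k$.

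**Lemma 6.** *If $p$ avoids $k,\dots,n$, and $q$ is even and avoids $k$, then $\bar K_k(p\otimes w\otimes q)=p\otimes\bar K_kw\otimes q$. Also $\bar K_k(p\,\xi_k(j))=v^jp\,y_k\xi_k(j)$ for $p\in S_{<k}$.*

*Proof.* Root vectors of type $(i,j)$ kill everything that avoids $j$. Indeed, this holds for single letters, and it passes to tensor products by (6).

So on $w\otimes q$ only the first term of (7) survives, and on $p\otimes(w\otimes q)$ only the second does. This proves the first claim. On words avoiding all $l>k$, only the first two terms of (7) survive. Hence $\bar K_k(px_k^{(m)})=px_k^{(m-1)}y_k$, exactly as for $C$ in Lemma 3. Summing over $m$ proves the second claim. ∎

Put
$$\Xi_k=\operatorname{span}\{\xi_k(j):j\in\mathbb Z\},\qquad B_k=S_{<k}\Xi_k+S_{<k}y_k\Xi_k,$$
so that $M_k=B_kS_{>k}$. The space $B_k$ consists of the elements of $M_k$ that avoid all $l>k$. By Lemma 3 it is preserved by every $E_h$.

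**Proposition 7.** $U\mathbf 1=M$.

*Proof.* Applying the $K_i^{\pm1}$ to $\mathbf 1$ gives $\Xi_1\otimes\dots\otimes\Xi_n\subset U\mathbf 1$. We enlarge the factors one at a time: first from $\Xi_k$ to $B_k$, moving right, and then from $B_k$ to $M_k$, moving left.

*First pass: $k=1,\dots,n$.* By induction, the space
$$W=\{w\in\hat S:\ B_1\otimes\dots\otimes B_{k-1}\otimes w\otimes\Xi_{k+1}\otimes\dots\otimes\Xi_n\subset U\mathbf 1\}$$
contains $\Xi_k$. The elements $E_1,\dots,E_{k-1}$ preserve each $B_l$ and kill $\Xi_l$ for $l>k$. So $W$ is $\{E_1,\dots,E_{k-1}\}$-stable, by Lemma 5 applied on both sides. By Lemma 6, it is also preserved by $\bar K_k$.

Let $Q=\{p\in S_{<k}:p\,\Xi_k\subset W\}$. Then $1\in Q$, and $Qy_k\Xi_k\subset W$ by Lemma 6. To get $B_k\subset W$ it therefore suffices to show $Q=S_{<k}$. This is trivial for $k=1$. For $k>1$ and $p\in Q$, (9) gives
$$\begin{aligned}E_{k-1}(p\,\xi_k(j))&=v^jp\,x_{k-1}\xi_k(j),\\ E_{k-1}(p\,y_k\xi_k(j))&=v^{j+1}p\,x_{k-1}y_k\xi_k(j)+p\,y_{k-1}\xi_k(j-1).\end{aligned}$$
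The first line shows $px_{k-1}\in Q$, and the second then shows $py_{k-1}\in Q$.

By Lemma 5, $Q$ is $\{E_1,\dots,E_{k-2}\}$-stable, and hence so is $\{w\in V:Qw\subset Q\}$. This last space contains $x_{k-1}$ and $y_{k-1}$, so it contains all $x_i,y_i$ with $i<k$. Thus $Q=S_{<k}$.

*Second pass: $k=n-1,\dots,1$.* Note that $B_n=M_n$. By induction, the space
$$W=\{w\in\hat S:\ B_1\otimes\dots\otimes B_{k-1}\otimes w\otimes M_{k+1}\otimes\dots\otimes M_n\subset U\mathbf 1\}$$
contains $B_k$. The set $\mathcal G_k=\{C\}\cup\{E_h,F_h:h\ge k\}$ kills $B_l$ for $l<k$ and preserves each $M_l$. So $W$ is $\mathcal G_k$-stable by Lemma 5.

For $e=0,1$ let $Q_e=\{q\in S_{>k}:S_{<k}y_k^e\Xi_k\,q\subset W\}$. It contains $1$. Since $\mathcal G_{k+1}$ kills $B_k$, Lemma 5 shows that $Q_e$ is $\mathcal G_{k+1}$-stable, and hence so is $\{w\in V:wQ_e\subset Q_e\}$. Under $\mathcal G_{k+1}$, the letter $x_{k+1}$ generates all $x_i,y_i$ with $i>k$. Therefore $Q_e=S_{>k}$ as soon as $x_{k+1}Q_e\subset Q_e$.

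For $p\in S_{<k}$ and $q\in S_{>k}$, (9) gives
$$\begin{aligned}F_k(p\,\xi_k(j)q)&=v^jp\,\xi_k(j)x_{k+1}q,\\ F_k(p\,y_k\xi_k(j)q)&=v^{j-1}p\,y_k\xi_k(j)x_{k+1}q+p\,\xi_k(j+1)y_{k+1}q.\end{aligned}$$
The first line gives $x_{k+1}Q_0\subset Q_0$, so $Q_0=S_{>k}$. The last term of the second line then lies in $W$, so $x_{k+1}Q_1\subset Q_1$ and $Q_1=S_{>k}$. Thus $M_k\subset W$. The case $k=1$ is the proposition. ∎

## 6. Injectivity

Fix any order on the root vectors. For $A=(a|b)\in\mathcal A$, let $Z^A$ be the ordered product of the $X_{ij}^{a_{ij}}$ and the $Y_{ij}^{b_{ij}}$.

**Lemma 8.** *The elements $Z^AK_1^{j_1}\cdots K_n^{j_n}$ span $U$.*

*Proof.* The $\tau(L_{\mu\nu})$ generate $U$ and satisfy the reversed relations of (O1). Order them as the root vectors are ordered, with the diagonal ones last. In degree $d$ of the free algebra on these generators, consider the following finite family:

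- the ordered monomials with no repeated odd generator;
- the products (word)(quadratic relation)(word).

At $v=1$ the relations say that the generators supercommute, so the family spans the degree $d$ part. Spanning means that some maximal minor is nonzero, so the family also spans over $\mathbb Q(v)$. Now map to $U$. ∎

**Lemma 9.** *Let $\mathcal F\subset\mathcal A$ be finite, and put $x^{(\lambda)}=x_1^{(\lambda_1)}\otimes\dots\otimes x_n^{(\lambda_n)}\in S^{\otimes n}$. If all $\lambda_k$ are large enough, the vectors $Z^Ax^{(\lambda)}$, $A\in\mathcal F$, are linearly independent.*

*Proof.* Let $\mathcal O\subset\mathbb Q(v)$ be the ring of functions regular at $v=1$. Let $\Lambda\subset S^{\otimes n}$ be the $\mathcal O$-span of the tensor products of words. The coefficients in (8) lie in $\mathcal O$ and each $[m]!$ is a unit. So by Lemma 2, $\Lambda$ is free on the tensor products of the $\langle a|b\rangle$.

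At $v=1$ the relations (8) say that the letters supercommute. Tag the letters in the $k$-th factor by $k$ and concatenate. This identifies $\Lambda/(v-1)\Lambda$ with the free supercommutative $\mathbb Q$-algebra on even variables $x_{ik}$ and odd variables $y_{ik}$.

By (6), each root vector $Z$ preserves $\Lambda$. Modulo $v-1$ we have $K_i=1$ and $z=0$, so $Z$ becomes a superderivation:
$$Z(fg)=(-1)^{|Z||g|}Z(f)g+fZ(g).$$
Here $X_{ij}$ sends $(x_{jk},y_{jk})$ to $(x_{ik},y_{ik})$, the element $Y_{ij}$ sends it to $(y_{ik},x_{ik})$, and both kill the other variables.

Give the $x_{kk}$ degree $0$ and all other variables degree $1$. The only one of these substitutions that raises degree is $x_{jj}\mapsto x_{ij}$ for $X_{ij}$, and $x_{jj}\mapsto y_{ij}$ for $Y_{ij}$. Hence, if $\lambda_k\ge\sum_i(a_{ik}+b_{ik})$ for all $k$, the top-degree part of the reduction of $Z^Ax^{(\lambda)}$ is a nonzero multiple of
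$$\prod_{i,k}x_{ik}^{a_{ik}}y_{ik}^{b_{ik}}\ \prod_kx_{kk}^{\lambda_k-\sum_i(a_{ik}+b_{ik})}.$$
These monomials are distinct for distinct $A$. So the vectors are independent at $v=1$, and hence over $\mathbb Q(v)$. ∎

**Proof of the Theorem.** Suppose $u\mathbf 1=0$. By Lemma 8, write $u=\sum_{A\in\mathcal F}Z^Af_A(K_1,\dots,K_n)$ with Laurent polynomials $f_A$. The projection $M\to S^{\lambda_1}\otimes\dots\otimes S^{\lambda_n}$ is $U$-linear and sends $\mathbf 1$ to $x^{(\lambda)}$. Therefore
$$\sum_{A\in\mathcal F}f_A(v^{\lambda_1},\dots,v^{\lambda_n})\,Z^Ax^{(\lambda)}=0.$$
By Lemma 9, each $f_A$ vanishes on a product of infinite sets. So every $f_A$ is zero and $u=0$.

Together with Proposition 7, this shows that $u\mapsto u\mathbf 1$ is an isomorphism of left modules $U\to M$. By Proposition 4, the preimages of the $A(\mathbf j)$ form a basis of $U$ that satisfies (1)–(4) and has $(0|0)(\mathbf 0)=1$.

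Given two such bases, the linear map matching them commutes with left multiplication by the generators and fixes $1$. It is therefore the identity. ∎

**Remark.** The argument also shows that the elements of Lemma 8 form a basis of $U$, which is a PBW theorem, and that $U$ acts faithfully on $\bigoplus_rV^{\otimes r}$. The paper [DGLW] additionally expresses the basis through Hecke–Clifford double cosets. That description is not part of its Main Theorem and is not reproved here.
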